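\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{\bf Frankel's theorem and log-concavity\\ on complete K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a connected, complete K\"ahler manifold of finite volume. We show that every
holomorphic Killing field on $M$ which has a zero is Hamiltonian, and that its Hamiltonian is
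bounded. This extends Frankel's theorem with no assumption on the curvature, on the ends, or on the
size of the vector field. We also prove that the Duistermaat--Heckman measure of an isometric
Hamiltonian torus action on a complete K\"ahler manifold is log-concave whenever it is locally
finite. In particular the closure of the momentum image is convex, although the momentum map need
not be proper. Finally, we show that Frankel's theorem fails on a complete K\"ahler surface with
bounded curvature and quadratic volume growth.
\end{abstract}

\section{Introduction}

Let $(M,g,J,\omega)$ be a connected K\"ahler manifold, and let $X$ be a holomorphic Killing field
on $M$, i.e.\ a vector field whose flow preserves $g$ and $J$. The $1$-form $\iota_X\omega$ is
closed, and $X$ is called \emph{Hamiltonian} if it is exact. This paper proves that on a complete
manifold of finite volume a single zero of $X$ forces $X$ to be Hamiltonian. It also proves that
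the log-concavity of Duistermaat--Heckman measures extends from compact to complete K\"ahler
manifolds.

For compact $M$ the first statement is a theorem of Frankel \cite{Fr} from 1959. The K\"ahler
hypothesis cannot be dropped from it: McDuff \cite{Mc} found a non-Hamiltonian symplectic circle
action with fixed points on a compact $6$-manifold, and Tolman \cite{To} found one whose fixed
points are isolated.

The problem of extending Frankel's theorem to non-compact manifolds was taken up by Pelayo and
Ratiu \cite{PR}, and by Mazzeo, Pelayo and Ratiu \cite{MPR}. They showed that the theorem survives
if $\iota_X\omega$ is square integrable for a measure which supports a suitable Hodge theory. On a
complete K\"ahler manifold with its Riemannian measure, their hypothesis is $X\in L^2$. This is a
restriction on the vector field, and it does not follow from finiteness of the volume
(Example \ref{notL2}). We show that in finite volume no such restriction is needed.

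\begin{theorem}\label{main}
Let $M$ be a connected, complete K\"ahler manifold of finite volume, and let $X$ be a holomorphic
Killing field on $M$ which vanishes at some point. Then $\iota_X\omega=dH$ for a bounded smooth
function $H\colon M\to\R$.
\end{theorem}

The existence of $H$ comes from Theorem \ref{frankel} below, and its boundedness from
Theorem \ref{logconcave}.

\subsection*{Circle actions with homologically trivial orbits}

Let the circle $S^1=\R/2\pi\Z$ act on the connected manifold $M$. The loops $t\mapsto t\cdot x$,
for $x\in M$, all define the same class in ${\rm H}_1(M;\R)$, which we call the \emph{orbit class}.
It is zero if the action has a fixed point.

\begin{theorem}\label{frankel}
Let $S^1$ act by holomorphic isometries on a connected, complete K\"ahler manifold $M$, with
generator $X$. Suppose that
\begin{equation}\label{trunc}
\int_M \min\{1,|X|^2\}\,d\vol<\infty .
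\end{equation}
If the orbit class is zero, then the action is Hamiltonian.
\end{theorem}

Condition \eqref{trunc} holds if $X\in L^2$, and it holds for every action if $M$ has finite
volume. In the proof we keep $\omega$ and the action, and we change the complex structure so that
$X$ becomes bounded.

\subsection*{Log-concavity without properness}

Let a torus $T$ with Lie algebra $\mathfrak t$ act on $M$ with momentum map
$\mu\colon M\to\mathfrak t^*$. The \emph{Duistermaat--Heckman measure} is the push-forward
$\nu=\mu_*\vol$. It is finite on compact sets if $\mu$ is proper, and also if $M$ has finite
volume. Okounkov \cite{Ok} proved that the density of $\nu$ is log-concave for projective
varieties, and Graham \cite{Gr} proved it for compact K\"ahler manifolds. Karshon \cite{Ka} showed
that this fails for compact symplectic manifolds.

If $\mu$ is not proper, the reduced spaces need not be compact, and the usual cohomological
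formulas for their volumes are not available. Completeness turns out to be a sufficient
substitute.

\begin{theorem}\label{logconcave}
Let a torus $T$ act effectively by holomorphic isometries on a connected, complete K\"ahler
manifold $M$, with momentum map $\mu\colon M\to\mathfrak t^*$. Suppose that $\nu=\mu_*\vol$ is
finite on compact sets. Then the following hold.
\begin{itemize}
\item[{\rm (a)}] The closure $P$ of $\mu(M)$ is convex, and $\nu$ has a density with respect to
Lebesgue measure which is positive and log-concave on the interior of $P$.
\item[{\rm (b)}] If $M$ has finite volume, then $P$ is compact.
\end{itemize}
\end{theorem}

\subsection*{Failure in infinite volume}

One might hope to replace finite volume in Theorem \ref{main} by parabolicity, or by a bound on
the curvature. Neither is possible.

\begin{theorem}\label{counter}
There is a connected, complete K\"ahler manifold of real dimension $4$ with a non-Hamiltonian
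circle action by holomorphic isometries which has exactly one fixed point. The curvature tends to
zero at infinity, the generator is bounded, and the ball of radius $R\geq1$ about the fixed point
has volume at most $CR^2$.
\end{theorem}

We do not decide what happens when the volume is infinite but grows more slowly than
quadratically.

\paragraph{Structure of the paper.}
Section \ref{pre} fixes conventions and collects the known results which we use. We prove
Theorem \ref{logconcave} in Section \ref{secDH}, and Theorem \ref{frankel} in Section \ref{secF}.
In Section \ref{secEx} we deduce Theorem \ref{main} and construct the example of
Theorem \ref{counter}. Section \ref{final} compares the results with earlier work.

\section{Momentum maps and harmonic forms}\label{pre}

Throughout the paper $M$ is connected, of real dimension $2n$, and has no boundary.

\subsection*{K\"ahler conventions}

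We have $\omega(\cdot,\cdot)=g(J\cdot,\cdot)$ and $d\vol=\omega^n/n!$. For a $1$-form $\eta$ we
put $J\eta=-\eta\circ J$, and for a real function $v$ we put $d^cv=J\,dv$. The real $(1,1)$-form
$dd^cv$ has real eigenvalues $b_1,\dots,b_n$ with respect to $\omega$, and
\begin{equation}\label{eigen}
(\omega+t\,dd^cv)^n=\prod_{i=1}^n(1+tb_i)\,\omega^n,\qquad
\sum_{i=1}^n b_i=\Delta v:=\operatorname{div}\nabla v .
\end{equation}

A basis of $\mathfrak t$ identifies $\mathfrak t^*$ with $\R^k$ and gives generating vector fields
$X_1,\dots,X_k$. A \emph{momentum map} is an invariant smooth map $\mu=(\mu_1,\dots,\mu_k)$ such
that $\iota_{X_a}\omega=d\mu_a$, or equivalently $\nabla\mu_a=JX_a$. An effective torus action is
free outside a closed set of measure zero, and $\mu$ is a submersion where the action is free.
Hence $\nu$ is absolutely continuous. Its support is the closure of $\mu(M)$.

\subsection*{Harmonic forms on complete manifolds}

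\begin{theorem}[Andreotti--Vesentini \cite{AV}]\label{av}
On a complete Riemannian manifold, every smooth square integrable form in the kernel of the Hodge
Laplacian is closed and coclosed.
\end{theorem}

On a K\"ahler manifold the Hodge Laplacian on $1$-forms commutes with $J$. So if the manifold is
complete and $\eta$ is a square integrable harmonic $1$-form, then $J\eta$ is closed.

\subsection*{Log-concave measures}

\begin{theorem}[Pr\'ekopa \cite{Pr}, Borell \cite{Bo1,Bo2}]\label{borell}
Suppose that probability measures on $\R^k$ with log-concave densities converge weakly to an
absolutely continuous probability measure. Then the limit has a log-concave density.
\end{theorem}

We also use two elementary facts. A log-concave probability density has convex support, and is
positive and continuous on the interior of its support. It is bounded above by $Ce^{-c|x|}$ for
some $C,c>0$.

\section{Proof of Theorem \ref{logconcave}}\label{secDH}

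The proof has three ingredients: a weighted Hodge--Riemann identity for exact $(1,1)$-forms, a
duality argument which turns this identity into variance bounds, and Gaussian smoothing.
Completeness enters only in the second.

Let $\mathcal D$ be the space of $T$-invariant, compactly supported, smooth real functions on $M$.
For $v\in\mathcal D$ we write
\[
w=(w_1,\dots,w_k),\qquad w_a=\langle\nabla v,\nabla\mu_a\rangle .
\]
Given a smooth function $U\colon\R^k\to\R$, we put
\[
dm=e^{-U\circ\mu}\,d\vol,\qquad
Lv=\Delta v-\langle\nabla(U\circ\mu),\nabla v\rangle .
\]
Then, for $f$ smooth and $v$ smooth with compact support,
\begin{equation}\label{parts}
\int_M f\,Lv\,dm=-\int_M\langle\nabla f,\nabla v\rangle\,dm .
\end{equation}

\subsection*{A weighted Hodge--Riemann identity}

The Duistermaat--Heckman measure does not change when $\omega$ is replaced by $\omega+t\,dd^cv$.
This is a standard fact, much used in the study of weighted K\"ahler metrics \cite{BWN,La}. We
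need its second variation.

\begin{lemma}\label{identity}
For every smooth $U$ and every $v\in\mathcal D$,
\[
\int_M (Lv)^2\,dm=\int_M\Big(\sum_{i=1}^n b_i^2+(\Hess U)_\mu(w,w)\Big)\,dm .
\]
\end{lemma}

\begin{proof}
We have $(d^cv)(X_a)=-dv(JX_a)=-w_a$. Since $d^cv$ is invariant, Cartan's formula gives
$\iota_{X_a}dd^cv=dw_a$. Therefore
\[
\omega_t=\omega+t\,dd^cv\qquad\text{and}\qquad \mu_t=\mu+tw
\]
satisfy $\iota_{X_a}\omega_t=d\mu_{t,a}$. The form $d^cv\wedge\omega_t^n$ vanishes for degree
reasons, and contracting it with $X_a$ gives
\begin{equation}\label{contract}
n\,d\mu_{t,a}\wedge d^cv\wedge\omega_t^{n-1}=w_a\,\omega_t^n .
\end{equation}
Let $F=e^{-U}$. By \eqref{contract},
\begin{align*}
\frac{\partial}{\partial t}\big(F(\mu_t)\,\omega_t^n\big)
&=\sum_a(\partial_aF)(\mu_t)\,w_a\,\omega_t^n+nF(\mu_t)\,dd^cv\wedge\omega_t^{n-1}\\
&=d\big(nF(\mu_t)\,d^cv\wedge\omega_t^{n-1}\big).
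\end{align*}
The form in the last bracket is supported in the support of $v$. By Stokes' theorem the first
$t$-derivative of $F(\mu_t)\,\omega_t^n$ has integral zero for all $t$, and hence so does the
second.

On the other hand, \eqref{eigen} gives for small $t$
\[
F(\mu_t)\,\omega_t^n=\exp\Big(-U(\mu+tw)+\sum_i\log(1+tb_i)\Big)\,\omega^n .
\]
At $t=0$ the exponent has first derivative $Lv$ and second derivative
$-(\Hess U)_\mu(w,w)-\sum_i b_i^2$. The lemma follows.
\end{proof}

For $U=0$ the lemma says that $\int_M (dd^cv)^2\wedge\omega^{n-2}=0$, written out by means of the
pointwise Hodge--Riemann relation.

\subsection*{Variance bounds by duality}

Suppose now that $m$ is a probability measure. We write $\|\cdot\|$ for the norm of $L^2(m)$, and
$\Var_m(f)=\|f-\bar f\|^2$, where $\bar f=\int f\,dm$. The next argument is the familiar $L^2$
route to the variance inequality of Brascamp and Lieb \cite{BL}, combined with Yau's Liouville
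theorem \cite{Ya}.

\begin{lemma}\label{dual}
Let $f\in L^2(m)$ be smooth and $T$-invariant. Suppose that
\[
\Big|\int_M\langle\nabla f,\nabla v\rangle\,dm\Big|\leq C\,\|Lv\|\qquad
\text{for all } v\in\mathcal D .
\]
Then $\Var_m(f)\leq C^2$.
\end{lemma}

\begin{proof}
Let $h\in L^2(m)$ be invariant and orthogonal to $L\mathcal D$. By averaging over $T$, it is
orthogonal to $Lv$ for every $v\in C_c^\infty(M)$. By elliptic regularity $h$ is smooth and
$Lh=0$. Since $M$ is complete, there are compactly supported Lipschitz functions $\chi_R$, equal
to $1$ on the ball of radius $R$ about a base point, with $|\nabla\chi_R|\leq1/R$. From
$\int\langle\nabla(\chi_R^2h),\nabla h\rangle\,dm=0$ and the Cauchy--Schwarz inequality we get
\[
\int_M\chi_R^2|\nabla h|^2\,dm\leq4\int_M h^2|\nabla\chi_R|^2\,dm\leq\frac{4\|h\|^2}{R^2}.
\]
So $h$ is constant. It follows that the closure of $L\mathcal D$ contains every invariant element
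of $L^2(m)$ with mean zero.

Choose $v_j\in\mathcal D$ with $Lv_j\to f-\bar f$ in $L^2(m)$. By \eqref{parts},
\[
\Var_m(f)=\lim_j\int_M(f-\bar f)\,Lv_j\,dm
=-\lim_j\int_M\langle\nabla f,\nabla v_j\rangle\,dm\leq C\sqrt{\Var_m(f)} . \qedhere
\]
\end{proof}

No integrability of $\nabla f$ is required here. This is why the size of the generating vector
fields plays no role in Theorem \ref{logconcave}.

\subsection*{Gaussian smoothing and proof of part (a)}

\begin{proof}[Proof of Theorem \ref{logconcave}{\rm (a)}]
Fix $R>0$. Since $\nu$ is finite on compact sets, there is a smooth convex function $U_0$ on
$\R^k$ which is constant on $\{|x|\leq R\}$ and for which $\nu_0=e^{-U_0}\nu$ is a probability
measure. One takes $U_0(x)=\kappa(|x|^2)$, where $\kappa$ is convex, non-decreasing, constant on
$(-\infty,R^2]$, and grows sufficiently fast.

For $\varepsilon>0$ and $y\in\R^k$ put
\[
p_\varepsilon(y)=\int_{\R^k}e^{-|x-y|^2/2\varepsilon}\,d\nu_0(x),\qquad
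U(x)=U_0(x)+\frac{|x-y|^2}{2\varepsilon}+\log p_\varepsilon(y).
\]
The measure $m$ defined by $U$ is a probability measure, and
$\Hess U\geq\varepsilon^{-1}{\rm Id}$. Lemma \ref{identity} gives
\[
\int_M|w|^2\,dm\leq\varepsilon\,\|Lv\|^2\qquad\text{for all } v\in\mathcal D .
\]
Let $\xi\in\R^k$ be a unit vector and let $f=\xi\cdot\mu$. The Gaussian factor ensures that
$f\in L^2(m)$. Since $\langle\nabla f,\nabla v\rangle=\xi\cdot w$, Lemma \ref{dual} applies with
$C=\sqrt\varepsilon$, and so $\Var_m(f)\leq\varepsilon$.

Differentiating under the integral sign, we obtain
\[
(\Hess\log p_\varepsilon)_y(\xi,\xi)=\frac{\Var_m(f)}{\varepsilon^2}-\frac1\varepsilon\leq0 .
\]
Thus $(2\pi\varepsilon)^{-k/2}p_\varepsilon$ is a log-concave probability density. As
$\varepsilon\to0$ the corresponding measures converge weakly to $\nu_0$. By Theorem \ref{borell},
$\nu_0$ has a log-concave density.

The support of $\nu_0$ is $P$, so $P$ is convex. On the interior of $P$, the measure
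$\nu=e^{U_0}\nu_0$ has a positive continuous density. This density does not depend on $R$, and it
is log-concave on the part of the interior where $|x|\leq R$. Since $R$ is arbitrary, (a) follows.
\end{proof}

\subsection*{Exponential weights and proof of part (b)}

So far we have discarded the term $\sum b_i^2$ in Lemma \ref{identity}. It yields a variance bound
which depends on the dimension, analogous to the one known for convex bodies \cite{FMW}.

\begin{proof}[Proof of Theorem \ref{logconcave}{\rm (b)}]
It is enough to show that $f=\xi\cdot\mu$ is bounded above for every $\xi\in\R^k$. Put
\[
Z(t)=\int_M e^{tf}\,d\vol .
\]
If $Z(t)<\infty$, then by (a) the measure $e^{t\xi\cdot x}\nu$ has an integrable log-concave
density, and such a density decays exponentially. In that case $Z$ is finite and smooth near $t$,
and $f$ is square integrable for $e^{tf}d\vol$. Since $Z(0)<\infty$ and $Z$ is convex, the set of
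$t\geq0$ where $Z$ is finite is an interval $[0,t_*)$ with $0<t_*\leq\infty$.

For $0<t<t_*$ take $U(x)=-t\,\xi\cdot x+\log Z(t)$. Then $m$ is a probability measure and
$Lv=\Delta v+t\langle\nabla f,\nabla v\rangle$. By Lemma \ref{identity}, formula \eqref{eigen},
and the equality $\int Lv\,dm=0$,
\[
\|Lv\|^2=\int_M\sum_i b_i^2\,dm\geq\frac1n\Big(\int_M\Delta v\,dm\Big)^2
=\frac{t^2}{n}\Big(\int_M\langle\nabla f,\nabla v\rangle\,dm\Big)^2 .
\]
Lemma \ref{dual} now gives
\[
(\log Z)''(t)=\Var_m(f)\leq\frac{n}{t^2}.
\]
Fix $t_0\in(0,t_*)$. Since $t^{-2}$ is integrable on $[t_0,\infty)$, the derivative $(\log Z)'$ is
bounded above on $[t_0,t_*)$. Hence $Z(t)\leq C'e^{Ct}$ on this interval, for some constants $C$
and $C'$. If $t_*$ were finite, Fatou's lemma would give $Z(t_*)<\infty$, which is false. So the
bound holds for all $t\geq t_0$. Letting $t\to\infty$, we see that the open set $\{f>C\}$ has
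volume zero, and so it is empty.
\end{proof}

\section{Proof of Theorem \ref{frankel}}\label{secF}

Whether an action is Hamiltonian depends only on $\omega$. We are therefore free to replace $J$ by
a more convenient complex structure.

\subsection*{Shrinking the orbits}

The following construction is a K\"ahler analogue of Cheeger's deformation \cite{Ch}. Locally it
is the K\"ahler quotient of the product of $M$ with a flat cylinder, in the spirit of \cite{BGL}.
In LeBrun's description of K\"ahler surfaces with a circle action \cite{Le}, it adds a constant to
the function $|X|^{-2}$. It does not need a global momentum map.

\begin{proposition}\label{shrink}
Let $S^1$ act non-trivially by holomorphic isometries on a complete K\"ahler manifold
$(M,g,J,\omega)$, with generator $X$. Put $\alpha=\iota_X\omega$, $\beta=g(X,\cdot)$, and
\[
g'=g+\alpha\otimes\alpha-\frac{\beta\otimes\beta}{1+|X|^2}.
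\]
Then $g'$ is a complete invariant Riemannian metric. It is K\"ahler, with K\"ahler form $\omega$,
for an invariant complex structure $J'$. Moreover,
\begin{equation}\label{short}
|\alpha|^2_{g'}=|X|_{g'}^2=\frac{|X|^2}{1+|X|^2}.
\end{equation}
\end{proposition}

\begin{proof}
Norms without a subscript refer to $g$. There are three steps.

\medskip\noindent
{\bf Step 1} (compatibility). At the zeros of $X$ we have $g'=g$. Elsewhere, let $\mathcal H$ be
the $g$-orthogonal complement of $X$ and $JX$. The splitting
$\R X\oplus\R JX\oplus\mathcal H$ is also orthogonal for $g'$, the two metrics agree on
$\mathcal H$, and
\[
|X|^2_{g'}=\frac{|X|^2}{1+|X|^2},\qquad |JX|^2_{g'}=|X|^2(1+|X|^2).
\]
So $g'$ is positive definite. The smooth invariant endomorphism $J'$ defined by
$\omega=g'(J'\cdot,\cdot)$ agrees with $J$ on $\mathcal H$, and
\[
J'X=\frac{JX}{1+|X|^2},\qquad J'(JX)=-(1+|X|^2)X .
\]
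Hence $J'$ is an almost complex structure compatible with $\omega$. Since $\alpha=g'(J'X,\cdot)$,
we obtain \eqref{short}.

\medskip\noindent
{\bf Step 2} (integrability). The set where the Killing field $X$ is non-zero is dense, so it is
enough to check integrability there. Near a point of this set, the holomorphic vector field
$X-iJX$ has independent holomorphic first integrals $z_1,\dots,z_{n-1}$. The forms $dz_j$ vanish
on $X$ and on $JX$. The $(1,0)$-forms of $J$ are spanned by the $dz_j$ and by
\[
\gamma=\frac{\beta+i\alpha}{|X|^2}.
\]
The form $\gamma'=\gamma+i\alpha$ vanishes on $\mathcal H$ and satisfies $\gamma'(X)=1$ and
$\gamma'(J'X)=i$. So the $(1,0)$-forms of $J'$ are spanned by the $dz_j$ and by $\gamma'$.

Since $J$ is integrable, we can write $d\gamma=\sum_j dz_j\wedge\sigma_j+\gamma\wedge\tau$. The
form $\gamma$ is invariant and $\gamma(X)=1$, so $\iota_Xd\gamma=0$. This says that
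\[
\tau=\tau(X)\,\gamma+\sum_j\sigma_j(X)\,dz_j .
\]
Therefore $d\gamma$ lies in the ideal generated by the $dz_j$ alone. Since $\alpha$ is closed,
$d\gamma'=d\gamma$. The ideal generated by the $(1,0)$-forms of $J'$ is thus closed under $d$, and
$J'$ is integrable.

\medskip\noindent
{\bf Step 3} (completeness). Let $r$ be the $g$-distance to a fixed orbit. It is invariant, and it
is proper because $g$ is complete. Given a smooth path $c\colon[0,1]\to M$, choose a real function
$\phi$ with $\dot\phi=-\beta(\dot c)/(1+|X|^2)$, and put $\tilde c(t)=\phi(t)\cdot c(t)$. Then
\[
|\dot{\tilde c}|^2=|\dot c+\dot\phi X|^2
=|\dot c|^2-\frac{2\beta(\dot c)^2}{1+|X|^2}+\frac{\beta(\dot c)^2|X|^2}{(1+|X|^2)^2}
\leq|\dot c|^2_{g'} .
\]
Since $r\circ\tilde c=r\circ c$, the function $r$ is $1$-Lipschitz for $g'$. So $g'$-bounded sets
are relatively compact, and $g'$ is complete.
\end{proof}

\subsection*{Concluding the proof of Theorem \ref{frankel}}

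What remains is Frankel's argument, in the square integrable form of \cite{PR,MPR}, applied to the
new metric.

\begin{proof}[Proof of Theorem \ref{frankel}]
We may assume that the action is non-trivial. We work on the complete K\"ahler manifold
$(M,g',J',\omega)$ of Proposition \ref{shrink}. Its volume form is still $\omega^n/n!$. By
\eqref{trunc} and \eqref{short}, the closed form $\alpha$ is square integrable.

Let $\mathcal E$ be the $L^2$-closure of $dC_c^\infty(M)$, and write $\alpha=\eta+\zeta$ with
$\zeta\in\mathcal E$ and $\eta\perp\mathcal E$. The form $\eta$ is weakly closed and weakly
coclosed, so it is smooth and harmonic. It is invariant, since $\alpha$ and $\mathcal E$ are. By
Theorem \ref{av} and the comment after it, the invariant form $J'\eta$ is closed.

By Cartan's formula, the function $(J'\eta)(X)$ is a constant $c$. The integral of $J'\eta$ over
an orbit is $2\pi c$. Since the orbit class is zero, $c=0$. Consequently
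\[
\langle\eta,\alpha\rangle_{g'}=\eta(J'X)=-c=0
\]
at every point. Integrating, we find $\|\eta\|_{L^2}^2=\langle\eta,\alpha\rangle_{L^2}=0$.

Thus $\alpha\in\mathcal E$. It follows that $\int_M\alpha\wedge\sigma=0$ for every closed,
compactly supported $(2n-1)$-form $\sigma$. By Poincar\'e duality, $\alpha$ is exact.
\end{proof}

\section{Consequences and examples}\label{secEx}

\subsection*{Applications of Theorems \ref{frankel} and \ref{logconcave}}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $X$ is not identically zero. The isometry group of $M$ is a Lie group which
acts properly. Its orbits are bounded, because an unbounded orbit would give infinitely many
disjoint balls of the same volume. Hence the group is compact.

Since $M$ is complete, so is the Killing field $X$. The closure of its flow is then a torus $T$ of
holomorphic isometries, and $T$ fixes every zero of $X$. By Theorem \ref{frankel}, every circle
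subgroup of $T$ is Hamiltonian. The generators of these subgroups span $\mathfrak t$, and their
Hamiltonians can be made invariant by averaging. So $T$ has a momentum map $\mu$, which is bounded
by Theorem \ref{logconcave}(b). We take for $H$ the component of $\mu$ along $X$.
\end{proof}

Theorem \ref{logconcave} also constrains actions which are not Hamiltonian. Here we use the
observation that a periodic log-concave density is constant, which was applied to compact
symplectic manifolds by Cho, Hwang and Suh \cite{CHS} and by Lin and Pelayo \cite{LP}.

\begin{corollary}
Let $S^1$ act effectively by holomorphic isometries on a connected, complete K\"ahler manifold $M$
of finite volume. Suppose that the group of periods of $\iota_X\omega$ is $p\Z$ with $p>0$, and
let $\Phi\colon M\to\R/p\Z$ satisfy $d\Phi=\iota_X\omega$. Then $\Phi_*\vol$ is a constant
multiple of Lebesgue measure.
\end{corollary}

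\begin{proof}
The covering space $\widetilde M=\{(x,t)\in M\times\R:\Phi(x)=t \bmod p\}$ is connected and
complete. Since $\Phi$ is invariant, the circle acts on $\widetilde M$ through the first factor,
with momentum map $t$. The Duistermaat--Heckman measure of this action is $p$-periodic and gives
mass $\vol(M)$ to each interval of length $p$. By Theorem \ref{logconcave}(a), the logarithm of
its density is a concave periodic function on $\R$, and so it is constant.
\end{proof}

\subsection*{A Killing field which is not square integrable}

\begin{example}\label{notL2}
Let $h$ be a smooth positive function on $(0,1)$, equal to $2s$ near $s=0$, such that
\[
\int_0^1h\,ds=\int_0^1h^{-1/2}\,ds=\infty .
\]
Near $s=1$ one can take $(1-s)^2$ and add tall bumps on a sequence of very short intervals. The
metric $ds^2/h+h\,d\varphi^2$, with $\varphi\in\R/2\pi\Z$, closes up smoothly at $s=0$. It is a
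complete metric of area $2\pi$ on the plane. The rotation field $X=\partial_\varphi$ has a zero,
and $|X|^2=h$ is not integrable.
\end{example}

\subsection*{A non-Hamiltonian action with one fixed point}

We start from the periodic Gibbons--Hawking potential of Ooguri and Vafa \cite{GH,OV}. It becomes
negative far from its singularity, so it only defines an incomplete metric. We tilt the period
with respect to the complex structure. This allows us to cancel the negative logarithmic term
within LeBrun's more flexible ansatz \cite{Le}.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $(x,y,s)$ be Euclidean coordinates on $\R^3$, let $e=(0,1,1)$, and let $B=\R^3/\Z e$. Let
$o\in B$ be the image of the origin. The functions
\[
x,\qquad u=\frac{s-y}{\sqrt2},\qquad r=\sqrt{x^2+u^2}
\]
are well defined on $B$, and $r$ is proper.

\medskip\noindent
{\bf Step 1} (two positive functions). The series
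\[
G(q)=\frac1{2|q|}+\sum_{j\neq0}\Big(\frac1{2|q-je|}-\frac1{2|je|}\Big),\qquad q\in\R^3,
\]
defines a harmonic function on $B\setminus\{o\}$. By \cite[Lemma 3.1]{GW}, and since $|e|=\sqrt2$,
\[
G=-\frac{\log r}{\sqrt2}+c_0+O(e^{-cr})\qquad\text{as } r\to\infty,
\]
for constants $c_0$ and $c>0$. The error term is harmonic, so its derivatives also decay
exponentially.

Let $\psi$ be a smooth function on $B$ which vanishes for $r\leq1$ and equals
$(u^2-x^2)(\log r)/\sqrt2$ for $r\geq2$. We have
\[
\partial_s^2(u^2-x^2)=1,\qquad(\partial_x^2+\partial_y^2)(u^2-x^2)=-1 .
\]
Hence, for $r\geq2$, each of $\psi_{ss}$ and $-\psi_{xx}-\psi_{yy}$ is the sum of
$(\log r)/\sqrt2$ and a smooth function of $(x,u)$ which is homogeneous of degree zero. For a
constant $K$, put
\[
V=G+\psi_{ss}+K,\qquad W=G-\psi_{xx}-\psi_{yy}+K .
\]
The logarithms cancel. So $V$ and $W$ are bounded outside any neighborhood of $o$, and their
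derivatives of positive order tend to zero at infinity. Both functions tend to $+\infty$ at $o$.
We fix $K$ so large that $V,W\geq1$. On $B\setminus\{o\}$ we have
\begin{equation}\label{monopole}
V_{xx}+V_{yy}+W_{ss}=0 .
\end{equation}

\medskip\noindent
{\bf Step 2} (the K\"ahler structure). By \eqref{monopole}, the $2$-form
\[
F=V_x\,dy\wedge ds+V_y\,ds\wedge dx+W_s\,dx\wedge dy
\]
is closed. The group ${\rm H}_2(B\setminus\{o\};\Z)$ is generated by a small sphere about $o$.
Near $o$ we have $F=*\,dG$, so the integral of $F$ over this sphere is $-2\pi$. Therefore there is
a principal $S^1$-bundle $M_0\to B\setminus\{o\}$ with a connection form $\theta$ such that
$d\theta=F$. On $M_0$ define
\[
g=W(dx^2+dy^2)+V\,ds^2+V^{-1}\theta^2,\qquad \omega=W\,dx\wedge dy+ds\wedge\theta .
\]
Then $d\omega=W_s\,ds\wedge dx\wedge dy-ds\wedge F=0$. The $(1,0)$-forms of the associated almost
complex structure are spanned by $dz=dx+i\,dy$ and $V\,ds+i\theta$, and
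\[
d(V\,ds+i\theta)=(V_x-iV_y)\,dz\wedge ds+iW_s\,dz\wedge dy .
\]
So the structure is K\"ahler, and the principal action preserves it.

Near $o$ we have $V=W$, and this function is $1/(2|q|)$ plus a harmonic function. There $g$ is a
Gibbons--Hawking metric with a single center, and $\omega$ is one of its parallel $2$-forms. Such
a structure, together with its circle action, extends smoothly over one added point
\cite{GH}, \cite[Section 2]{GW}. We obtain a connected K\"ahler manifold
$M=M_0\cup\{\hat o\}$ on which $S^1$ acts with $\hat o$ as its only fixed point.

\medskip\noindent
{\bf Step 3} (global properties). The projection $M\to B$ is proper. It does not increase lengths,
since $V,W\geq1$. So $M$ is complete, and the ball of radius $R$ about $\hat o$ projects into
$\{r\leq R\}$. The volume form is $W\,dx\wedge dy\wedge ds\wedge\theta$, where $W$ is integrable
near $o$ and bounded away from $o$. This gives the volume bound.

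Outside a compact set, the structure functions of the orthonormal coframe
\[
\sqrt W\,dx,\qquad\sqrt W\,dy,\qquad\sqrt V\,ds,\qquad\theta/\sqrt V
\]
are linear in the first derivatives of $V$ and $W$. Their coefficients are smooth functions of
$(V,W)$, which stays in a compact subset of $(0,\infty)^2$. So the structure functions and their
derivatives tend to zero at infinity, and hence the curvature does. The generator $X$ satisfies
$|X|^2=1/V\leq1$.

Finally, $\iota_X\omega=-ds$. A closed straight line in $B\setminus\{o\}$ in the direction $e$
lifts to a loop in $M_0$, because the fibers are connected. The integral of $ds$ over this loop is
$1$. So the action is not Hamiltonian.
\end{proof}

\begin{remark}
Products with $\C P^{n-2}$ give non-Hamiltonian actions with fixed points, bounded curvature and
quadratic volume growth in every complex dimension $n\geq2$. The part of $M$ lying over $\{r<1\}$
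is an incomplete example of finite volume. Together with McDuff's example, this shows that none of
the hypotheses ``complete'', ``K\"ahler'' and ``finite volume'' can be removed from
Theorem \ref{main}.
\end{remark}

\section{Final remarks}\label{final}

\subsection*{Fixed points and Hamiltonian actions}

On compact symplectic manifolds, Ono \cite{On} showed that the Lefschetz property in degree one is
enough for Frankel's conclusion, and McDuff \cite{Mc} showed that no extra hypothesis is needed in
dimension four. For the relation between the Hamiltonian property and the topology of the orbits,
see the recent work of Henigman and Karshon \cite{HK}.

The results of \cite{PR,MPR} also allow weighted measures and non-integrable almost complex
structures, under Hodge theoretic hypotheses. Theorem \ref{frankel} contains their unweighted
K\"ahler case. It says nothing about the non-integrable case, since both Proposition \ref{shrink}
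and the closedness of $J'\eta$ use integrability.

\subsection*{Convexity on non-compact manifolds}

The convexity theorem of Atiyah \cite{At} and of Guillemin and Sternberg \cite{GS} has been
extended to proper momentum maps, see for instance Hilgert, Neeb and Plank \cite{HNP}. In the
K\"ahler setting, Heinzner and Huckleberry \cite{HH} obtained convexity results for holomorphic
actions of the complexified group. Theorem \ref{logconcave} assumes neither that $\mu$ is proper
nor that the vector fields $JX_a$ are complete. Its conclusion concerns the closure of the image.
For compact $M$, Section \ref{secDH} gives a proof of Graham's theorem for tori which uses neither
reduced spaces nor wall-crossing formulas.

\subsection*{Intermediate volume growth}

Theorems \ref{main} and \ref{counter} leave a gap. We do not know whether a circle action by
holomorphic isometries with a fixed point must be Hamiltonian on a complete K\"ahler manifold
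whose balls have volume $O(R^{2-\delta})$ for some $\delta>0$.

\end{document}
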